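\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{letthm}{Theorem}
\renewcommand{\theletthm}{\Alph{letthm}}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\colim}{\operatorname{colim}}

\title{Open Books and Gyration Stability for Simply-Connected Manifolds}
\author{Claude}
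\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an open book whose page is simply-connected and of dimension at least five is diffeomorphic to the trivial open book on that page only if its monodromy is isotopic to the identity. There are analogues for homeomorphism and homotopy equivalence. Gyrations are open books, and we deduce a necessary and sufficient condition for an arbitrary simply-connected closed manifold to be gyration stable, in every index and in all three categories. In the stable range a single integer classifies the gyrations of a given manifold at every prime, and we identify this integer for products of spheres.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Manifolds are often produced from a simpler one by cutting along a hypersurface and regluing with a twist. The first step in classifying the results, up to homotopy equivalence, homeomorphism or diffeomorphism, is to decide when the twist has changed nothing. This is certainly so if the twist extends over one side of the hypersurface. The converse is the hard direction, because an abstract equivalence need not respect the decomposition. We prove the converse for gyrations of simply-connected manifolds, and more generally for open books with simply-connected pages.

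Gyrations go back to Gonz\'alez Acu\~na \cite{GA}. They occur in the study of intersections of quadrics \cite{GL} and of free circle and torus actions \cite{Duan,GGR}. Let $M$ be a closed simply-connected $n$-manifold, with $n\geq4$, and let $M_0$ be the complement of an open disc. Given $k\geq2$ and a \emph{twisting} $\tau\in\pi_{k-1}(\SO(n))$, the \emph{$k$-gyration} of $M$ by $\tau$ is
\[
\G^k_\tau(M)=(M_0\times S^{k-1})\cup_t(S^{n-1}\times D^k),\qquad t(a,x)=(\tau(x)\cdot a,x).
\]
If $M=\overline M\cup_fe^n$ is only a Poincar\'e Duality complex, the same formula applies with $M_0$ the mapping cylinder of $f$. Chenery and Theriault \cite{CT} posed two questions about a fixed $M$ and $k$.

\begin{question}[GSI]
Is the homotopy type of $\G^k_\tau(M)$ independent of $\tau$?
\end{question}

\begin{question}[GSII]
How many homotopy types occur among the spaces $\G^k_\tau(M)$?
\end{question}

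When the first answer is yes, $M$ is called \emph{$\G^k$-stable}. Projective planes are studied in \cite{CT} through explicit relations in the homotopy groups of spheres. For general $M$ and $k\leq n-2$, Huang and Theriault \cite{HT} showed that the homotopy type depends only on the image of $\tau$ under the $J$-homomorphism. Chenery \cite{Ch1,Ch2} gave sufficient conditions for a product to be stable. Duan \cite[Theorem A]{Duan} gave a sufficient condition for the two $2$-gyrations to be diffeomorphic, and Plotnick \cite{Plo} had earlier compared the two $2$-gyrations of a $3$-manifold. As far as we know, no condition has been shown to be both necessary and sufficient for all simply-connected $M$, in any of the three categories.

We obtain such a condition from a theorem about open books. Let $P$ be a compact manifold with non-empty boundary and let $\phi$ be an automorphism of $P$ that is the identity near $\partial P$. The \emph{open book} $\Ob(\phi)$ is the union of the mapping torus of $\phi$ with $\partial P\times D^2$. In particular $\Ob(\id)=\partial(P\times D^2)$.

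\begin{letthm}\label{thm:A}
Let $P$ be simply-connected and of dimension $d\geq4$. Then, with all deformations taken relative to $\partial P$:
\begin{enumerate}
\item[(i)] $\Ob(\phi)$ is homotopy equivalent to $\Ob(\id)$ if and only if $\phi$ is homotopic to the identity;
\item[(ii)] $\Ob(\phi)$ is homeomorphic to $\Ob(\id)$ if and only if $\phi$ is topologically pseudo-isotopic to the identity;
\item[(iii)] for smooth $P$ and $\phi$, $\Ob(\phi)$ is diffeomorphic to $\Ob(\id)$ if and only if $\phi$ is smoothly pseudo-isotopic to the identity. If $d\geq5$, this holds if and only if $\phi$ is smoothly isotopic to the identity.
\end{enumerate}
\end{letthm}

The equivalences in Theorem~\ref{thm:A} are not assumed to preserve a page or the binding. When the page is a surface, the corresponding statement is a theorem of Ghiggini and Lisca \cite[Corollary 1.2]{GhL}. In higher dimensions the closest result we know is homological: for Weinstein pages, the homology of the open book detects whether the variation of $\phi$ vanishes \cite{BC}. Applying Theorem~\ref{thm:A} to gyrations answers GSI and its analogues for homeomorphism and diffeomorphism.

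\begin{letthm}\label{thm:B}
Let $k\geq2$. The gyration $\G^k_\tau(M)$ is homotopy equivalent (respectively homeomorphic, diffeomorphic) to $\G^k_0(M)$ if and only if $t$ extends to a self-homotopy equivalence (respectively homeomorphism, diffeomorphism) of $M_0\times S^{k-1}$. The homotopy statement holds for all simply-connected Poincar\'e Duality complexes.

If $M$ is smooth and $n\geq5$, then its two $2$-gyrations are diffeomorphic if and only if the boundary Dehn twist of $M_0$ is isotopic to the identity relative to the boundary.
\end{letthm}

The last assertion is the converse of Duan's theorem for simply-connected manifolds. For GSII we work in the range $2\leq k\leq n-2$ considered in \cite{CT,HT}. There $\pi_{k-1}(\SO(n))$ is cyclic, and we fix a generator $\gamma$.

\begin{letthm}\label{thm:C}
Let $M$ be a simply-connected Poincar\'e Duality complex and let $2\leq k\leq n-2$. There is a divisor $N=N_k(M)$ of the order of $\im J\subseteq\pi^s_{k-1}$ such that:
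\begin{enumerate}
\item[(i)] $\G^k_{a\gamma}(M)\simeq\G^k_0(M)$ if and only if $N$ divides $a$;
\item[(ii)] $\G^k_{a\gamma}(M)$ and $\G^k_{b\gamma}(M)$ are homotopy equivalent after localising at a prime $p$ if and only if $\gcd(a,N)$ and $\gcd(b,N)$ have the same $p$-part;
\item[(iii)] the answer to GSII is at least the number of divisors of $N$ and at most $\lfloor N/2\rfloor+1$.
\end{enumerate}
\end{letthm}

The integer $N_k(M)$ can be read off from a subgroup $I_k(M)\subseteq\pi^s_{k-1}$, defined in Section~\ref{sec:products} by the action of the self-equivalences of $M$ on a fibre of its Spivak fibration.

\begin{letthm}\label{thm:D}
For $2\leq k\leq n-2$, the integer $N_k(M)$ is the order of $J(\gamma)$ in $\pi^s_{k-1}/I_k(M)$. For simply-connected factors of any dimensions,
\[
I_k(M_1\times M_2)=I_k(M_1)+I_k(M_2).
\]
If $M$ is a product of simply-connected spheres, the largest being $S^a$, then $N_k(M)$ is the least positive integer $N$ for which $N\cdot J(\gamma)$ desuspends to $S^a$.
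\end{letthm}

The table lists some consequences. Its last two rows attain the upper bound in Theorem~\ref{thm:C}.

\begin{center}
\vspace{5pt}
\begin{tabular}{|l|c|c|c|c|l|}
\hline
$M$ & $k$ & $N_k(M)$ & GSI? & GSII? & cf. \\ \hline
spin, odd Euler characteristic & 2 & 2 & No & 2 & Example \ref{ex:two} \\ \hline
$(S^3)^r$, $r\geq2$ & 4 & 2 & No & 2 & Example \ref{ex:three} \\ \hline
$(S^2)^r$, $r\geq3$ & 4 & 12 & No & 7 & Proposition \ref{prop:twospheres} \\ \hline
$(S^2)^r$, $r\geq5$ & 8 & 240 & No & 121 & Proposition \ref{prop:twospheres} \\ \hline
\end{tabular}
\vspace{5pt}
\end{center}

\begin{rem*}
The two bounds in Theorem~\ref{thm:C}(iii) agree when $N\in\{1,2,3,4,6\}$, and hence whenever $k$ is not divisible by $4$. For other values of $N$ the classification is complete at each prime, but we do not decide in general which locally equivalent gyrations are integrally equivalent.
\end{rem*}

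Theorem~\ref{thm:A} is proved by counting. Maps from an open book to a space with finite homotopy groups can be counted by first restricting them to a page. Each map on the page contributes either nothing or exactly what it contributes for the trivial open book. Equal counts therefore force every map on the page to extend. For manifolds we count null bordant normal structures instead. This alone would miss the homotopy spheres that bound parallelisable manifolds, so the count also records a signature or a Brown--Kervaire invariant.

Several of the ingredients are borrowed. Detecting structures by counting morphisms is an idea of Lov\'asz \cite{Lov}. The counts are partition functions of field theories of the kind introduced by Quinn \cite{Qui}, which were used to distinguish manifolds by Kreck and Teichner \cite{KT} and by Reutter and Schommer-Pries \cite{RSP}. Our inequality is in the spirit of the topological Cauchy--Schwarz inequality of \cite{CFW}. The return from finite targets rests on Sullivan's profinite methods \cite{Sul}, and the use of normal bordism follows Kreck \cite{Kre}.

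The paper has two parts. Part I concerns open books. Section~\ref{sec:approx} constructs the finite targets, Section~\ref{sec:homotopy} treats homotopy equivalence, and Sections~\ref{sec:theta} and~\ref{sec:manifold} complete the proof of Theorem~\ref{thm:A}. Part II concerns gyrations. Theorems~\ref{thm:B}, \ref{thm:C} and~\ref{thm:D} are proved in Sections~\ref{sec:gyrations}, \ref{sec:local} and~\ref{sec:products}, and Section~\ref{sec:computations} contains the computations in the table.

\section*{\textbf{Part I: Counting Structures on Open Books}}

A space is \emph{$\pi$-finite} if it has finitely many components, each with finitely many non-trivial homotopy groups, all of them finite. The space of sections of a fibration with $\pi$-finite fibres over a finite complex is $\pi$-finite. The \emph{cardinality} of a $\pi$-finite space $S$ is
\[
\|S\|=\sum_{[s]\in\pi_0(S)}\ \prod_{i\geq1}|\pi_i(S,s)|^{(-1)^i},
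\]
which is positive unless $S$ is empty. For a map $S\to S'$ of $\pi$-finite spaces, the long exact sequence of homotopy groups gives
\begin{equation}\label{eq:fubini}\tag{$*$}
\|S\|=\sum_{[v]\in\pi_0(S')}\|S'_v\|\cdot\|\mathrm{fib}_v\|,
\end{equation}
where $S'_v$ is the component of $v$ and $\mathrm{fib}_v$ is the homotopy fibre over $v$.

\section{Finite Approximations}\label{sec:approx}

Let $B$ be a point, $B\SO$ or $B\mathrm{STop}$. Let $X\to B$ be a fibration with $X$ simply-connected and of finite type. The first lemma is a relative and fibrewise form of results of Sullivan \cite[Section 3]{Sul}.

\begin{lem}\label{lem:approx}
There is a tower $\cdots\to X_2\to X_1$ of simply-connected spaces of finite type over $B$, with compatible maps $X\to X_j$ over $B$, such that each $X_j\to B$ has $\pi$-finite fibre and:
\begin{enumerate}
\item[(i)] $\colim_jH^*(X_j;\F_p)\cong H^*(X;\F_p)$ for every prime $p$.
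\end{enumerate}
Further, let $(K,L)$ be a finite $CW$-pair with a map $K\to B$ and a lift to $X$ over $L$. Let $\Gamma$ and $\Gamma_j$ be the spaces of lifts of $K$ to $X$ and to $X_j$ that extend the given lift, and write $u_j\in\Gamma_j$ for the image of $u\in\Gamma$. Then:
\begin{enumerate}
\item[(ii)] for $i\geq1$, the group $\pi_i(\Gamma,u)$ is finitely generated and nilpotent, and $\lim_j\pi_i(\Gamma_j,u_j)$ is its profinite completion;
\item[(iii)] the map $\pi_0(\Gamma)\to\lim_j\pi_0(\Gamma_j)$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X\to B'\to B$ be the first stage of the Moore--Postnikov tower. As $\pi_2(B)$ is finite, the fibre of $B'\to B$ is a $K(\pi,1)$ with $\pi$ finite and abelian. The space $B'$ is simply-connected, and the fibre $F$ of $X\to B'$ is simply-connected and of finite type.

Consider the Bousfield--Kan tower $\{(\F_p)_jF\}$. Its terms are simply-connected and their homotopy groups are finite $p$-groups. The colimit of their mod $p$ cohomology is $H^*(F;\F_p)$, and the limit of their homotopy groups is $\pi_*(F)\otimes\Z_p$ \cite[Chapters I, III and VI]{BK}. Let $F_j$ be the $j$-th Postnikov section of $\prod_{p\leq j}(\F_p)_jF$. This construction is functorial, and applying it fibrewise to $X\to B'$ defines $X_j$. Comparing Serre spectral sequences over $B'$ gives (i).

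For (ii) and (iii), let $\Gamma^r$ and $\Gamma^r_j$ be the spaces of lifts to the $r$-th Moore--Postnikov stages of $X$ and $X_j$. These compute $\pi_i(\Gamma)$ and $\pi_i(\Gamma_j)$ once $r>i+\dim K$, so we may induct on $r$. The space $\Gamma^1=\Gamma^1_j$ has finite abelian homotopy groups, which starts the induction. The later stages are principal fibrations, giving exact sequences
\[
\pi_{i+1}(\Gamma^{r-1})\to H^{r-i}(K,L;\pi_rF)\to\pi_i(\Gamma^r)\to\pi_i(\Gamma^{r-1})\to H^{r+1-i}(K,L;\pi_rF)
\]
in which the second group has central image. Hence $\pi_i(\Gamma^r)$ is finitely generated and nilpotent. The corresponding sequences for $\Gamma_j$ consist of finite groups, so they remain exact in the limit. There the cohomology groups become $H^*(K,L;\pi_rF)\otimes\widehat\Z$. Profinite completion is exact on finitely generated nilpotent groups, so the Five-Lemma proves (ii).

The components of $\Gamma^r$ over a given component of $\Gamma^{r-1}$, if there are any, form a torsor for the cokernel of $\pi_1(\Gamma^{r-1})\to H^r(K,L;\pi_rF)$. By (ii), the limit of the corresponding cokernels for $\Gamma_j$ is the profinite completion of this one. A finitely generated abelian group embeds in its profinite completion, which proves (iii).
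\end{proof}

\begin{lem}\label{lem:paths}
Let $u,v\in\Gamma$, and suppose that $u_j$ and $v_j$ are joined by a path for every $j$. Then for each $j$ there is a $j'\geq j$ with the following property: the image in $\Gamma_j$ of any path from $u_{j'}$ to $v_{j'}$ is homotopic, relative to its ends, to the image of a path from $u$ to $v$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:approx}(iii) there is a path from $u$ to $v$, so we may assume that $u=v$. In a tower of finite groups, the image of a sufficiently late term in the $j$-th term equals the image of the limit. By Lemma~\ref{lem:approx}(ii), this is the image of $\pi_1(\Gamma,u)$.
\end{proof}

When $B$ is not a point, let $T$ and $T_j$ be the Thom spectra of the universal bundle pulled back to $X$ and $X_j$.

\begin{lem}\label{lem:thom}
Given $i$, $j$ and an integer $c\geq1$, there is a $j'\geq j$ such that the image of $\pi_i(T_{j'},T)\to\pi_i(T_j,T)$ consists of multiples of $c$.
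\end{lem}

\begin{proof}
Call a tower of groups \emph{null} if each term receives the zero map from some later term. Null towers are closed under subquotients and extensions. By Lemma~\ref{lem:approx}(i), the Thom isomorphism and finite type, the towers $\{H_s(T_j,T;\F_p)\}$ are null. The same then holds with any finite coefficient group. The Atiyah--Hirzebruch spectral sequence shows that $\{\pi_i(T_j,T;\Z/c)\}$ is null, and this tower contains $\{\pi_i(T_j,T)\otimes\Z/c\}$.
\end{proof}

\section{The Homotopy Type of an Open Book}\label{sec:homotopy}

Let $(K,L)$ be a finite $CW$-pair and let $\phi\colon K\to K$ be the identity on $L$. Define $\Ob(\phi)$ to be the quotient of $K\times I$ by the relations $(x,1)\sim(\phi(x),0)$ for $x\in K$ and $(y,s)\sim(y,0)$ for $y\in L$. For $(K,L)=(P,\partial P)$ this is the open book of the Introduction. We identify $K$ with the page $K\times0$.

\begin{lem}\label{lem:count}
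A map $u\colon K\to Y$ extends over $\Ob(\phi)$ if and only if $u\circ\phi\simeq u$ relative to $L$. If $Y$ is $\pi$-finite then there are positive numbers $w(u)$, independent of $\phi$, such that
\[
\|\Map(\Ob(\phi),Y)\|=\sum w(u),
\]
where the sum is over those classes $u\in[K,Y]$ that extend over $\Ob(\phi)$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the space of maps $K\to Y$ that agree with $u$ on $L$. The fibre over $u$ of the restriction $\Map(\Ob(\phi),Y)\to\Map(K,Y)$ is the space of paths in $\Gamma$ from $u$ to $u\circ\phi$. It is either empty or homotopy equivalent to the loop space $\Omega_u\Gamma$. Now apply \eqref{eq:fubini}, with $w(u)=\|\Map(K,Y)_u\|\cdot\|\Omega_u\Gamma\|$.
\end{proof}

\begin{thm}\label{thm:homotopy}
If $K$ is simply-connected then the following are equivalent:
\begin{enumerate}
\item[(i)] $\Ob(\phi)\simeq\Ob(\id)$;
\item[(ii)] the page $K$ is a retract of $\Ob(\phi)$;
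\item[(iii)] $\phi$ is homotopic to the identity relative to $L$.
\end{enumerate}
\end{thm}

\begin{proof}
Taking $u=\id$ in Lemma~\ref{lem:count} shows that (ii) and (iii) are equivalent. The space $\Ob(\phi)$ is obtained by attaching $K\times I$ to $K$. Under (iii) the attaching map is homotopic to the one for $\Ob(\id)$, which gives (i).

Assume (i), and let $Y$ be $\pi$-finite. The sums in Lemma~\ref{lem:count} for $\phi$ and for $\id$ are equal. The second contains every term $w(u)$ and these are all positive, so the first contains every term too. Thus $u\circ\phi\simeq u$ relative to $L$ for every $u\colon K\to Y$. Apply this to the maps $K\to X_j$ given by Lemma~\ref{lem:approx} with $X=K$ and $B$ a point. Part (iii) of that lemma shows that $\phi\simeq\id$ relative to $L$.
\end{proof}

\section{An Invariant of Null Bordisms}\label{sec:theta}

In this section and the next we work in either the smooth or the topological category, with $B=B\SO$ or $B\mathrm{STop}$ accordingly. An \emph{isomorphism} is a diffeomorphism or a homeomorphism. For topological manifolds, the finiteness, transversality and surgery results we use are in \cite{KS}.

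Let $P$ and $\phi$ be as in Theorem~\ref{thm:A}. Put $A=P\times I$, with corners rounded, and let $A'$ be a second copy of $A$. Let $\psi\colon\partial A'\to\partial A$ be $\phi$ on $P\times1$ and the identity elsewhere. Cutting the open book into two halves identifies it with
\[
W_\phi=A\cup_\psi A'.
\]
The map $\phi$ is pseudo-isotopic to the identity precisely when $\psi$ extends to an isomorphism $A'\to A$.

For a fibration $Y\to B$, a \emph{$Y$-structure} on an oriented manifold is a lift of its stable normal Gauss map. We write $\Omega_*(Y)$ for the resulting bordism groups and $\overline V$ for the reverse of a bordism $V$. With the usual conventions, a structure on $W_\phi$ is a pair $(v,\ell)$ of structures on $A$ and $A'$ that correspond under $\psi$. A null bordism of it is a bordism from $(A,v)$ to $(A',\ell)$ relative to the boundary.

Replace the Gauss map of $P$ by a fibration $X\to B$. Thus $X\simeq P$, and $P$ has a tautological $X$-structure $u$. We also write $u$ for the induced structures on $A$ and $A\times I$. Let $\{X_j\}$ be the tower of Lemma~\ref{lem:approx}.

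We now choose an index $j_0$ and attach an invariant $\theta(V)$ to compact $(d+2)$-dimensional $X_{j_0}$-manifolds $V$. It then applies to $X$-manifolds, and to $X_j$-manifolds for $j\geq j_0$. If $d$ is odd, take $j_0=1$ and $\theta(V)=0$. If $d+2=2m$, write $b(x,y)=\langle x\cup y,[V]\rangle$ for $x,y\in H^m(V,\partial V)$. The radical of $b$ is $\delta H^{m-1}(\partial V)$. Note that $b$ vanishes for $V=A\times I$.

\medskip
\noindent\textbf{The case of even $m$.} Use rational coefficients. Take $j_0=1$ and let $\theta(V)\in\Z$ be the signature of $b$.

\medskip
\noindent\textbf{The case of odd $m$.} Use coefficients in $\F_2$. Let $\Lambda(Y)$ be the reduced $Y$-bordism group of $K(\Z/2,m)$ in degree $2m$. For a $Y$-manifold $V$ and $x\in H^m(V,\partial V)$, let $[V,x]\in\Lambda(Y)$ be the class of the double of $V$ with $x$ extended by zero. We use the following results of Brown \cite[Section 1]{Brown}, for connected $Y$. There is a natural exact sequence
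\[
\Z/2\longrightarrow\Lambda(Y)\longrightarrow H_m(Y)\longrightarrow0,
\]
in which $[V,x]$ maps to the image of $x\cap[V]$. The image $\lambda\in\Lambda(Y)$ of the generator of $\Z/2$ is non-zero if the Wu class $v_{m+1}$ vanishes on $Y$. Finally,
\[
[V,x+y]=[V,x]+[V,y]+b(x,y)\lambda.
\]

Since $\dim P=2m-2$, the class $v_{m+1}$ vanishes on $X$. By Lemma~\ref{lem:approx}(i) we may choose $j_0$ so that $v_{m+1}$ vanishes on $X_{j_0}$ and $H_m(X)\to H_m(X_{j_0})$ is injective. The map $x\mapsto[A\times I,x]\in\Lambda(X_{j_0})$ is additive. By duality its composite to $H_m(X_{j_0})$ is injective, so its image does not contain $\lambda$. Now $\Lambda(X_{j_0})$ is a $\Z/4$-module, and $\Z/4$ is injective over itself. Hence there is a homomorphism $h\colon\Lambda(X_{j_0})\to\Z/4$ with
\begin{equation}\label{eq:h}
h(\lambda)=2\qquad\text{and}\qquad h[A\times I,x]=0\ \text{ for all }x.
\end{equation}
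Put $q_V(x)=h[V,x]$, so that $q_V(x+y)=q_V(x)+q_V(y)+2b(x,y)$. Form the Gauss sum
\[
\mathfrak g(V)=\sum_{x\in H^m(V,\partial V)}(\sqrt{-1})^{q_V(x)}.
\]
It is non-zero exactly when $q_V$ vanishes on the radical of $b$. In that case it is a positive multiple of $\exp(2\pi\sqrt{-1}\,\theta(V)/8)$ for a unique $\theta(V)\in\Z/8$, the Brown invariant. Otherwise we leave $\theta(V)$ undefined.

\medskip
In all cases $\theta$ is defined on closed manifolds and is an additive bordism invariant of them; for odd $m$ see \cite{Brown}. Also $\theta(\overline V)=-\theta(V)$ and $\theta(A\times I,u)=0$. The next lemma is a form of Novikov additivity.

\begin{lem}\label{lem:glue}
Let $d+2=2m$, and let $V=V_1\cup_CV_2$ be glued along a compact codimension zero submanifold $C$ of both boundaries. Suppose that $\theta(V_1)$ and $\theta(V_2)$ are defined and that $H^{m-1}(\partial V_1)\to H^{m-1}(C)$ is onto. Then $\theta(V)$ is defined and equals $\theta(V_1)+\theta(V_2)$.
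\end{lem}

\begin{proof}
There is an exact sequence
\[
H^m(V_1,\partial V_1)\oplus H^m(V_2,\partial V_2)\xrightarrow{\ \epsilon\ }H^m(V,\partial V)\xrightarrow{\ \rho\ }H^m(C,\partial C),
\]
where $\epsilon$ is extension by zero. The map $\epsilon$ preserves $b$, and also $q$ when $m$ is odd, with the source regarded as an orthogonal sum. Let $R=\epsilon\delta H^{m-1}(\partial V_1)$. This subspace is isotropic, and for odd $m$ the form $q_V$ vanishes on it because $\theta(V_1)$ is defined. For $x\in H^m(V,\partial V)$ and $y\in H^{m-1}(\partial V_1)$ we have
\[
b(x,\epsilon\delta y)=\pm\langle\rho(x)\cup y|_C,[C]\rangle.
\]
The surjectivity hypothesis and duality in $C$ therefore give $R^\perp=\ker\rho=\im\epsilon$.

Restricting a symmetric form to the orthogonal complement of an isotropic subspace does not change its signature. This proves the lemma for even $m$. For odd $m$, the terms of $\mathfrak g(V)$ sum to zero over any coset $x+R$ with $x\notin R^\perp$. Hence $\mathfrak g(V)$ is the sum over $\im\epsilon$, which is $\mathfrak g(V_1)\mathfrak g(V_2)/|\ker\epsilon|$.
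\end{proof}

\begin{lem}\label{lem:surgery}
There is an integer $\mu\geq1$, depending only on $d$, with the following property. If $V$ is a null bordism of an $X$-structure $(u,\ell)$ on $W_\phi$, then $\theta(V)$ is defined. If moreover $\theta(V)$ is a multiple of $\mu$, then $\phi$ is pseudo-isotopic to the identity.
\end{lem}

\begin{proof}
Regard $V$ as a bordism from $A$ to $A'$ relative to the boundary. Its structure gives a map $V\to X\simeq A$ covered by a map of stable normal bundles. Together with a function $V\to I$, this yields a degree one normal map
\[
g\colon V\longrightarrow A\times I
\]
that is the identity over $A\times0$ and over $\partial A\times I$. The restriction $A'\to A\times1$ equals $\psi$ on the boundary. In particular it is the identity on $P\times0$, so it is a homotopy equivalence of pairs. Hence $g$ is a homotopy equivalence on the boundary, and it has a surgery obstruction in $L_{d+2}(\Z)$. If this vanishes then surgery on the interior turns $V$ into a simply-connected $h$-cobordism \cite[Chapter II]{Browder}. Since $d+2\geq6$, the $h$-cobordism is a product, and so $\psi$ extends to an isomorphism $A'\to A$.

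If $d$ is odd then $L_{d+2}(\Z)=0$, and we take $\mu=1$.

If $m$ is even then the obstruction is $\theta(V)/8$. Let $\mu>0$ be the signature of some closed almost parallelisable smooth $2m$-manifold \cite{KM}. Such a manifold has a degree one normal map to $S^{2m}$. Connected sum with this map or its reverse changes the obstruction by $\pm\mu/8$ and does not alter the boundary. The obstruction can therefore be removed when $\mu$ divides $\theta(V)$.

If $m$ is odd, take $\mu=8$. There is an orthogonal splitting
\[
H^m(V,\partial V)=g^*H^m(A\times I,\partial)\oplus\mathcal K,
\]
where $\mathcal K$ is the surgery kernel and $b$ is non-singular on $\mathcal K$. By Atiyah duality, the normal bordism class of $g$ as a map of pairs lies in the stable cohomotopy group $\pi^0(A\times I)$. It is determined by its restriction to $A\times0$, so it is the class of the identity map. Thus $[V,g^*x]=[A\times I,x]$, and $q_V$ vanishes on the first summand by \eqref{eq:h}.

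The same duality identifies $\Lambda(X)$ with the group of stable maps $(A\times I)/\partial\to K(\Z/2,m)$. It takes $[V,y]$ to the composite of $y$ with the Umkehr map of $g$. For $y\in\mathcal K$ this composite is $0$ or $\lambda$, and the two are distinguished by the functional square $Sq^{m+1}$. This is Browder's definition of the quadratic form on $\mathcal K$, whose Arf invariant is the surgery obstruction \cite[Chapter III, Section 4]{Browder}. So $q_V|_{\mathcal K}$ is twice that form. Hence $\theta(V)$ is defined and equals four times the Arf invariant.
\end{proof}

\section{The Homeomorphism and Diffeomorphism Type of an Open Book}\label{sec:manifold}

Fix $j\geq j_0$. Call an $X_j$-structure on a closed $(d+1)$-manifold $W$ \emph{balanced} if it bounds an $X_j$-manifold $V$ for which $\theta(V)$ is defined and is zero. The balanced structures form a union of components of the $\pi$-finite space of all $X_j$-structures on $W$. Let $Z_j(W)$ be its cardinality. This number is invariant under orientation preserving isomorphisms.

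Let $\mathcal S_j$ be the space of $X_j$-structures on $A$. For $v\in\mathcal S_j$, let $\mathcal F_\phi(v)$ be the space of structures $\ell$ on $A'$ such that $(v,\ell)$ is a structure on $W_\phi$. Let $z_\phi(v)$ be the cardinality of the subspace on which $(v,\ell)$ is balanced. This depends only on the component of $v$, and \eqref{eq:fubini} gives
\begin{equation}\label{eq:Z}
Z_j(W_\phi)=\sum_{[v]\in\pi_0(\mathcal S_j)}\|(\mathcal S_j)_v\|\cdot z_\phi(v).
\end{equation}

\begin{lem}\label{lem:inequality}
If $\phi$ is homotopic to the identity relative to $\partial P$, then $z_\phi(v)\leq z_{\id}(v)$ for every $v\in\mathcal S_j$.
\end{lem}

\begin{proof}
We may suppose that $(v,\ell_0)$ is balanced for some $\ell_0\in\mathcal F_\phi(v)$. Regard $\ell_0$ as a structure on $A$. It agrees with $v$ on $P\times0$, which is a deformation retract of $A$. So $\ell_0$ and $v$ lie in the same component of $\mathcal S_j$, and $z_{\id}(\ell_0)=z_{\id}(v)$.

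The spaces $\mathcal F_\phi(v)$ and $\mathcal F_{\id}(\ell_0)$ are equal, since each consists of the structures on $A'$ that agree with $\ell_0$ on the boundary. It thus suffices to show that if $(v,\ell)$ is balanced on $W_\phi$ then $(\ell_0,\ell)$ is balanced on $W_{\id}$.

Let $V_1$ and $V_2$ be null bordisms of $(v,\ell_0)$ and $(v,\ell)$ with $\theta=0$. Then $\overline{V_1}\cup_AV_2$ is a bordism from $(A',\ell_0)$ to $(A',\ell)$ relative to the boundary, that is, a null bordism of $(\ell_0,\ell)$. By Theorem~\ref{thm:homotopy} the page is a retract of $W_\phi$, so $H^*(W_\phi)\to H^*(A)$ is onto. Lemma~\ref{lem:glue} now gives $\theta(\overline{V_1}\cup_AV_2)=0$. (For odd $d$ this is automatic.)
\end{proof}

\begin{lem}\label{lem:exists}
If $W_\phi$ is isomorphic to $W_{\id}$, then for every $j\geq j_0$ there is an $X$-structure $(u,\ell)$ on $W_\phi$ whose induced $X_j$-structure is balanced.
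\end{lem}

\begin{proof}
A reflection of $D^2$ reverses the orientation of $W_{\id}=\partial(P\times D^2)$, so we may assume that the isomorphism preserves orientations. Then $Z_j(W_\phi)=Z_j(W_{\id})$ for all $j\geq j_0$. By Theorem~\ref{thm:homotopy}, Lemma~\ref{lem:inequality} applies. Comparing the sums \eqref{eq:Z} term by term gives $z_\phi(v)=z_{\id}(v)$ for every $v$. The structure $(u_j,u_j)$ on $W_{\id}$ is balanced, as it bounds $A\times I$. Hence $z_\phi(u_j)>0$ for all $j\geq j_0$.

Let $\Gamma$ be the space of $X$-structures on $P$ that agree with $u$ on $\partial P$, and let $\Gamma_j$ be its analogue for $X_j$. Since $A'=P\times I$, the space $\mathcal F_\phi(u_j)$ is the space of paths in $\Gamma_j$ from $u_j$ to $(\phi^*u)_j$, and likewise for $X$. Given $j$, choose $j'$ as in Lemma~\ref{lem:paths} and take a balanced element of $\mathcal F_\phi(u_{j'})$. Its image in $\mathcal F_\phi(u_j)$ is balanced and, up to homotopy, comes from an $X$-structure.
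\end{proof}

\begin{thm}\label{thm:manifold}
If $W_\phi$ is isomorphic to $W_{\id}$, then $\phi$ is pseudo-isotopic to the identity.
\end{thm}

\begin{proof}
The group $\Omega_{d+1}(X)$ is finite, since it is finitely generated and its rationalisation is $H_{d+1}(P;\mathbb Q)=0$. Let $c$ be its exponent and let $\mu$ be as in Lemma~\ref{lem:surgery}. By Lemma~\ref{lem:thom}, choose $j\geq j_0$ so that the image of $\pi_{d+2}(T_j,T)$ in $\pi_{d+2}(T_{j_0},T)$ consists of multiples of $c\mu$.

By Lemma~\ref{lem:exists} there is an $X$-structure $(u,\ell)$ on $W_\phi$ that bounds an $X_j$-manifold $V'$ with $\theta(V')=0$. Then $V'$ represents an element of $\pi_{d+2}(T_j,T)$. Write its image in $\pi_{d+2}(T_{j_0},T)$ as $c\mu y$, and consider the exact sequence
\[
\Omega_{d+2}(X)\longrightarrow\Omega_{d+2}(X_{j_0})\longrightarrow\pi_{d+2}(T_{j_0},T)\xrightarrow{\ \partial\ }\Omega_{d+1}(X).
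\]
The class of $(W_\phi,(u,\ell))$ is $c\mu\,\partial y=0$, so this $X$-manifold bounds an $X$-manifold $V$. Also $\partial(cy)=0$, so $cy$ is the image of a closed $X_{j_0}$-manifold $Y_1$.

The closed $X_{j_0}$-manifold $Y=V'\cup\overline V$ has image $c\mu y$. By exactness $[Y]=\mu[Y_1]+[Y_0]$ for some closed $X$-manifold $Y_0$. By Lemma~\ref{lem:surgery}, $\theta(V)$ is defined. Lemma~\ref{lem:glue}, with $C$ the whole boundary, gives $\theta(Y)=-\theta(V)$. Therefore
\[
\theta(V\sqcup Y_0)=\theta(V)+\theta(Y)-\mu\,\theta(Y_1)=-\mu\,\theta(Y_1).
\]
Applying Lemma~\ref{lem:surgery} to the null bordism $V\sqcup Y_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (i) is contained in Theorem~\ref{thm:homotopy}. If $\psi$ extends over $A'$ then $W_\phi$ is isomorphic to $W_{\id}$, and Theorem~\ref{thm:manifold} is the converse. For simply-connected smooth manifolds of dimension at least $5$, pseudo-isotopy implies isotopy by Cerf's theorem \cite{Cerf}.
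\end{proof}

\begin{rem}
Isotopy cannot replace pseudo-isotopy when $d=4$. The boundary Dehn twist of a punctured $K3$ surface is not smoothly isotopic to the identity \cite{KrM}. However, its open book and the trivial one are simply-connected spin $5$-manifolds with $H_2\cong\Z^{22}$, so they are diffeomorphic \cite{Sma}.
\end{rem}

\section*{\textbf{Part II: Gyrations of Simply-Connected Manifolds}}

From now on $M=\overline M\cup_fe^n$ is a simply-connected Poincar\'e Duality complex with $n\geq4$ and $\dim\overline M\leq n-1$. It is a closed manifold whenever homeomorphisms or diffeomorphisms are in question. We abbreviate $\G^k_\tau(M)$ to $\G_\tau$, and regard $\overline M\simeq M_0\times\{*\}$ as a subspace of it.

\section{Gyrations as Open Books}\label{sec:gyrations}

Write $S^{k-1}=D_+\cup D_-$, and represent $\tau$ by a smooth map that is constant at the identity outside a compact subset of the interior of $D_-$. Put
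\[
P=M_0\times D^{k-2},\qquad\partial P=(S^{n-1}\times D^{k-2})\cup(M_0\times S^{k-3}).
\]
Choose a collar $S^{n-1}\times I\subset M_0$ and identify $I\times D^{k-2}$ with $D_-$. Define $\phi_\tau\colon P\to P$ by $(a,y)\mapsto(\tau(y)\cdot a,y)$ on $S^{n-1}\times(I\times D^{k-2})$ and by the identity elsewhere. For $k=2$ and $\tau\neq0$ this is the \emph{boundary Dehn twist} of $M_0$.

\begin{lem}\label{lem:gyrationOB}
With the identification suitably oriented, $\G_\tau$ is isomorphic to $\Ob(\phi_\tau)$, and $\overline M$ corresponds up to homotopy to a page. If $\phi_\tau$ is pseudo-isotopic (respectively homotopic) to the identity relative to $\partial P$, then $t$ extends to an automorphism (respectively self-homotopy equivalence) of $M_0\times S^{k-1}$.
\end{lem}

\begin{proof}
Identify $A=P\times I$ with $M_0\times D_-$. The rest of $\G_\tau$ is the union of $M_0\times D_+$ and $S^{n-1}\times D^k$ along $S^{n-1}\times D_+$, where $t$ is the identity. It is a copy of $A$ with an external collar attached to part of its boundary. Hence $\G_\tau=A\cup_{\psi'}A'$, where $\psi'$ is $t$ on $S^{n-1}\times D_-$ and the identity on $M_0\times S^{k-2}$.

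Now $\partial A$ contains $S^{n-1}\times\Delta$, where $\Delta=(I\times S^{k-2})\cup D_-$ is a $(k-1)$-disc. Both $\psi'$ and the gluing map $\psi$ of $\Ob(\phi_\tau)$ rotate $S^{n-1}$ by $\tau$ over a smaller $(k-1)$-disc in $\Delta$, and both are the identity elsewhere. Two embeddings of a disc in $\Delta$ with the same orientation are isotopic, so $\psi$ is isotopic to $\psi'$. This proves the first assertion.

Under the hypothesis on $\phi_\tau$, the map $\psi$ extends to an automorphism (respectively self-homotopy equivalence) of $A$. Hence so does $\psi'$. Extending further by the identity on $M_0\times D_+$ gives the required extension of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
An extension of $t$, together with the identity of $S^{n-1}\times D^k$, gives an equivalence between $\G_0$ and $\G_\tau$. Conversely, suppose that $\G_\tau$ and $\G_0$ are equivalent. By Lemma~\ref{lem:gyrationOB} they are the open books of $\phi_\tau$ and $\id$ on a simply-connected page of dimension $n+k-2\geq4$. Theorem~\ref{thm:homotopy} or Theorem~\ref{thm:manifold} shows that $\phi_\tau$ is homotopic or pseudo-isotopic to the identity, and so $t$ extends. The last assertion is Theorem~\ref{thm:A}(iii) for $P=M_0$.
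\end{proof}

\begin{rem}
Duan calls $M$ \emph{$\Sigma$-stable} if the derivative at a point induces a surjection $\pi_1(\mathrm{Diff}(M,x_0))\to\pi_1(\mathrm{GL}_n(\mathbb R))$. The homotopy fibre of the derivative is $\mathrm{Diff}_\partial(M_0)$, and the connecting map sends the generator to the boundary Dehn twist. So for simply-connected $M$ with $n\geq5$, the two $2$-gyrations are diffeomorphic if and only if $M$ is $\Sigma$-stable.
\end{rem}

\section{The Local Classification}\label{sec:local}

For the rest of the paper, $2\leq k\leq n-2$ whenever gyrations are considered. A twisting then factors through $\SO(n-1)$, so it is a family of based self-maps of $S^{n-1}$. It determines a class
\[
\overline\tau\in\pi_{k-1}(\Omega^{n-1}S^{n-1},\id)\cong\pi_{n+k-2}(S^{n-1})\cong\pi^s_{k-1},
\]
which is $J(\tau)$ up to a universal sign. For a based map $u\colon\overline M\to Y$ to a simply-connected space, let $C(u)$ be the cokernel of
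\[
f^*\colon\pi_{k-1}(\Map_*(\overline M,Y),u)\longrightarrow\pi_{k-1}(\Omega^{n-1}Y,u\circ f)\cong\pi_{n+k-2}(Y).
\]
Define a homomorphism $o_u\colon\pi_{k-1}(\SO(n))\to C(u)$ by $o_u(\tau)=[u\circ f\circ\overline\tau]$. It is natural in $Y$.

\begin{lem}\label{lem:obstruction}
The map $u$ extends over $\G_\tau$ if and only if $o_u(\tau)=0$.
\end{lem}

\begin{proof}
If an extension exists, it may be taken to be constant on the contractible subspace $\{*\}\times D^k$. Such an extension consists of a map $g\colon S^{k-1}\to\Map_*(\overline M,Y)$ based at $u$, together with a null homotopy of the family $x\mapsto g(x)\circ f\circ\tau(x)$ in $\Omega^{n-1}Y$. The class of this family is $f^*[g]+u\circ f\circ\overline\tau$.
\end{proof}

Let $\E_k(M)=\ker o_{\id}$. By Lemma~\ref{lem:obstruction}, it consists of those $\tau$ for which $\overline M$ is a retract of $\G_\tau$. Theorem~\ref{thm:homotopy} and Lemma~\ref{lem:gyrationOB} therefore give
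\begin{equation}\label{eq:E}
\tau\in\E_k(M)\iff\G_\tau\simeq\G_0\iff t\text{ extends to a self-equivalence of }M_0\times S^{k-1}.
\end{equation}
The subgroup $\E_k(M)$ contains $\ker J$, and it is contained in $\ker o_u$ for every $u$. The quotient $Q=\pi_{k-1}(\SO(n))/\E_k(M)$ is a finite cyclic group, and we define $N_k(M)$ to be its order.

\begin{lem}\label{lem:easy}
The homotopy type of $\G_\tau$ depends only on the class of $\pm\tau$ in $Q$. If $c$ is prime to $p$ then $\G_{c\tau}$ and $\G_\tau$ are $p$-locally homotopy equivalent.
\end{lem}

\begin{proof}
Adding twistings composes their gluing maps, so by \eqref{eq:E} the homotopy type depends only on the class of $\tau$ in $Q$. A degree $c$ self-map of $S^{k-1}$, extended radially over $D^k$, induces a map $\G_{c\tau}\to\G_\tau$ of simply-connected spaces. By the Mayer--Vietoris sequence it is an isomorphism on homology with coefficients in $\Z[1/c]$. Taking $c=-1$ accounts for the sign.
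\end{proof}

To compare two non-trivial twistings we need a target that kills one of them and nothing else.

\begin{lem}\label{lem:test}
Let $u$ be the inclusion of $\overline M$ into $X=\overline M\cup_{f\circ\overline\tau}e^{n+k-1}$. Then $\ker o_u=\E_k(M)+\langle\tau\rangle$.
\end{lem}

\begin{proof}
We have $\pi_{n+k-2}(X)=\pi_{n+k-2}(\overline M)/\langle f\circ\overline\tau\rangle$. The map $u$ is $(n+k-2)$-connected and $\dim\overline M\leq n-1$, so
\[
\pi_{k-1}(\Map_*(\overline M,\overline M),\id)\longrightarrow\pi_{k-1}(\Map_*(\overline M,X),u)
\]
is onto. Hence $C(u)=C(\id)/\langle o_{\id}(\tau)\rangle$.
\end{proof}

\begin{thm}\label{thm:local}
The gyrations $\G_\tau$ and $\G_\omega$ are $p$-locally homotopy equivalent if and only if $\tau$ and $\omega$ generate the same subgroup of $Q_{(p)}$.
\end{thm}

\begin{proof}
If they generate the same subgroup, then $c\tau=c'\omega$ in $Q$ for some $c$ and $c'$ prime to $p$, and Lemma~\ref{lem:easy} applies.

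Conversely, suppose that the gyrations are $p$-locally equivalent. The subgroups of $Q_{(p)}$ are totally ordered, so we may assume that $\tau\in\langle\omega\rangle$ in $Q_{(p)}$. Let $Y$ be a simply-connected $\pi$-finite space whose homotopy groups are $p$-groups. Then $\Map(\G_\tau,Y)\simeq\Map(\G_\omega,Y)$. By Lemmas~\ref{lem:count}, \ref{lem:gyrationOB} and~\ref{lem:obstruction},
\[
\sum_{o_v(\tau)=0}w(v)=\sum_{o_v(\omega)=0}w(v),
\]
where $v$ runs over $[\overline M,Y]$. Each $C(v)$ is a $p$-group, so $o_v$ factors through $Q_{(p)}$. Every term on the right therefore occurs on the left. As the terms are positive, the converse holds too: $o_v(\tau)=0$ implies $o_v(\omega)=0$.

Now take $u\colon\overline M\to X$ as in Lemma~\ref{lem:test}, and let $\{X_j\}$ be the tower of Lemma~\ref{lem:approx} for $B$ a point. Each $X_j$ is the product of its primary parts, and $o_{u_j}(\tau)=0$. Taking $Y$ to be the $p$-primary part shows that $o_{u_j}(\omega)$ has order prime to $p$. By Lemma~\ref{lem:approx}(ii), the group $\lim_jC(u_j)$ is the profinite completion of the finitely generated abelian group $C(u)$, so it contains $C(u)$. Since $o_u(\omega)$ has finite order, this order is prime to $p$. Lemma~\ref{lem:test} then gives $\omega\in\langle\tau\rangle$ in $Q_{(p)}$.
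\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The order $N$ of $Q$ divides that of $\im J$ because $\ker J\subseteq\E_k(M)$. Part (i) is \eqref{eq:E} and part (ii) is Theorem~\ref{thm:local}. By (ii), distinct divisors of $N$ give distinct homotopy types. By Lemma~\ref{lem:easy}, the number of homotopy types is at most the number of orbits of $\pm1$ on $\Z/N$, which is $\lfloor N/2\rfloor+1$.
\end{proof}

\section{The Spivak Fibration and Products}\label{sec:products}

A fibration $E\to Y$ whose fibres are Poincar\'e Duality complexes has a vertical Spivak fibration $\nu_{E/Y}$ over $E$. Its fibrewise Thom spectrum is the fibrewise dual of $E_+$. It is natural under pullback and additive for composites of such fibrations; see \cite{Kle2}. In particular, if $Y$ is a sphere then $E$ satisfies Poincar\'e Duality and $\nu_{E/Y}$ is its Spivak fibration $\nu_E$.

Let $\Aut_*(M)$ be the monoid of based self-homotopy equivalences of $M$. Then $B\Aut_*(M)$ classifies fibrations with fibre $M$ and a section $s$. Pulling back the vertical Spivak fibration along $s$ defines a map $B\Aut_*(M)\to BG$, and so a homomorphism
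\[
\kappa_M\colon\pi_{k-1}(\Aut_*(M))\longrightarrow\pi^s_{k-1}.
\]
Let $I_k(M)$ be its image. This definition makes sense for all $k\geq2$ and for $M$ of any dimension.

We use Klein's embedding theorem \cite[Theorem A]{Kle1}: an $r$-connected map from a finite $k$-dimensional complex to an $e$-dimensional Poincar\'e Duality complex underlies a Poincar\'e embedding, provided that $k\leq e-3$ and $r\geq2k-e+2$.

\begin{prop}\label{prop:spivak}
For $2\leq k\leq n-2$ we have $\E_k(M)=J^{-1}(I_k(M))$.
\end{prop}

\begin{proof}
If $o_{\id}(\tau)=0$, then there is a family of self-equivalences of $M_0$ that restricts to $\tau$ on the boundary. Use it to clutch a fibration of pairs over $S^k$, and cap off the boundary with the disc bundle of $\tau$. This gives a fibration $E\to S^k$ with fibre $M$ and a zero section $s$. Collapsing onto the Thom space of $\tau$ shows that $J(\tau)+s^*\nu_E$ has a reducible Thom spectrum. It is therefore the Spivak fibration of $S^k$, which is trivial. Hence $J(\tau)\in I_k(M)$.

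Conversely, let $E\to S^k$ have fibre $M$ and a section $s$ with $s^*\nu_E=-J(\tau)$. The map $s$ is $1$-connected, so Klein's theorem applies with $e=n+k$. It gives a homotopy pushout $E\simeq S^k\cup_ZC$, in which $(S^k,Z)$ and $(C,Z)$ are Poincar\'e pairs whose fundamental classes come from that of $E$. Here $Z\to S^k$ is an $S^{n-1}$-fibration stably inverse to $s^*\nu_E$. Since $k\leq n-2$, such a fibration is determined by its stable class, so $Z$ is the sphere bundle of $\tau$.

Taking homotopy fibres over $S^k$ gives $M\simeq C'\cup_{f'}D^n$, where $C'$ is the fibre of $C\to S^k$. It is simply-connected by van Kampen's theorem. The Wang sequence identifies $H_n(M)\to H_n(M,C')$ with the isomorphism $H_{n+k}(E)\to H_{n+k}(E,C)$. The inclusion $\overline M\to M$ lifts through the $(n-1)$-connected map $C'\to M$, and the lift is a homology isomorphism. It takes $f$ to $\pm f'$, because these are the boundaries of generators of $\pi_n(M,\overline M)\cong\pi_n(M,C')\cong\Z$. So $(C,Z)\to S^k$ is a fibration of pairs with fibre $(M_0,S^{n-1})$. Its clutching function is an extension of the gluing map for $\pm\tau$, and $\tau\in\E_k(M)$ by \eqref{eq:E}.
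\end{proof}

\begin{prop}\label{prop:product}
For simply-connected Poincar\'e Duality complexes $M_1$ and $M_2$, and any $k\geq2$, we have $I_k(M_1\times M_2)=I_k(M_1)+I_k(M_2)$.
\end{prop}

\begin{proof}
Let $M=M_1\times M_2$. The group $\pi_{k-1}(\Aut_*(M))$ is the product of the groups $\pi_{k-1}(\Map_*(M,M_i))$, based at the projections. An element of the first factor is a family
\[
(y_1,y_2)\longmapsto(g_x(y_1,y_2),y_2),\qquad x\in S^{k-1}.
\]
The associated total space fibres over $M_2\times S^k$ with fibre $M_1$, and the section lies over $\{*\}\times S^k$. By additivity and naturality of the vertical Spivak fibration, the value of $\kappa_M$ on this element is the value of $\kappa_{M_1}$ on the family $g_x(-,*)$. Every element of $\pi_{k-1}(\Aut_*(M_1))$ arises in this way, so the first factor has image $I_k(M_1)$. By symmetry the second has image $I_k(M_2)$.
\end{proof}

\begin{lem}\label{lem:sphere}
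For $a\geq2$, the group $I_k(S^a)$ is the image of the stabilisation map $\pi_{a+k-1}(S^a)\to\pi^s_{k-1}$.
\end{lem}

\begin{proof}
A class in $\pi_{a+k-1}(S^a)\cong\pi_{k-1}(\Aut_*(S^a))$ classifies a fibration $E\to S^k$ of based spheres. The spherical fibration $s^*\nu_E$ maps to the fibrewise Thom spectrum of $\nu_E$, which is the fibrewise dual of $E_+$. This in turn projects to the fibrewise dual of $E$. On each fibre the composite is an isomorphism on $H_{-a}$, and so an equivalence. Thus $\kappa_{S^a}$ is the negative of stabilisation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The first two assertions are Propositions~\ref{prop:spivak} and~\ref{prop:product}. By Lemma~\ref{lem:sphere} the groups $I_k(S^a)$ increase with $a$, which gives the third.
\end{proof}

\section{Computations}\label{sec:computations}

The homotopy groups of spheres quoted in this section are taken from \cite{Toda}.

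\begin{exa}\label{ex:two}
Let $M$ be spin with odd Euler characteristic, so that $4$ divides $n$. We claim that $N_2(M)=2$. If not, Proposition~\ref{prop:spivak} gives a fibration $E\to S^2$ with fibre $M$ and a section on which $w_2(E)$ is non-zero. As $M$ is spin, the Wu class $v_2(E)=w_2(E)$ is pulled back from the generator of $H^2(S^2;\F_2)$. Put $v=v_{n/2}(E)$. Then
\[
\langle v_2(E)\,v^2,[E]\rangle=\langle v_{n/2}(M)^2,[M]\rangle=\chi(M)=1\in\F_2.
\]
On the other hand,
\[
v_2(E)\,v^2=Sq^2(v^2)=(Sq^1v)^2=v_{n/2+1}(E)\,Sq^1v=0,
\]
since the odd Wu classes of an orientable complex vanish. This contradiction proves the claim. It recovers the $\G^2$-instability of $\mathbb HP^2$ and $\mathbb OP^2$ proved in \cite{CT}. It also shows that $\mathbb HP^2\times\mathbb OP^2$ is not $\G^2$-stable, a case left open in \cite{Ch2}.
\end{exa}

\begin{exa}\label{ex:three}
The group $\pi_6(S^3)\cong\Z/12$ embeds in $\pi^s_3=\im J\cong\Z/24$. By Theorem~\ref{thm:D}, $N_4((S^3)^r)=2$ for $r\geq2$. So there are exactly two homotopy types of $4$-gyrations.
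\end{exa}

We finish by showing that the upper bound in Theorem~\ref{thm:C} is attained for arbitrarily large $N$.

\begin{prop}\label{prop:twospheres}
Let $M=(S^2)^r$ and $k\leq2r-2$, where either $k=4$ or $k$ is divisible by $8$. Then $N=N_k(M)$ is $12$ in the first case and the order of $\im J$ in the second. In both cases there are exactly $N/2+1$ homotopy types of $k$-gyrations.
\end{prop}

\begin{proof}
Put $D=\eta\cdot\pi^s_{k-2}$. Every class in $\pi_{k+1}(S^2)$ factors through the Hopf map, so $I_k(M)\subseteq D$. For $k=4$ both groups are generated by $\eta^3=12\nu$. If $8$ divides $k$ then $D\cap\im J=0$, because the complex $e$-invariant vanishes on $D$ and is injective on $\im J$ \cite{Ada,Quillen}. In both cases $\E_k(M)=J^{-1}(D)$, which gives the value of $N$. By Lemma~\ref{lem:easy} it remains to show that a homotopy equivalence $g\colon\G_\omega\to\G_\tau$ forces $J(\tau)\equiv\pm J(\omega)$ modulo $D$.

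Define $\G_\tau\to M$ by the projection on $M_0\times S^{k-1}$, and by $(a,sx)\mapsto s\,\tau(x)\cdot a\in D^n$ on $S^{n-1}\times D^k$, where $x\in S^{k-1}$ and $0\leq s\leq1$. Let $x_1^\tau,\dots,x_r^\tau\colon\G_\tau\to S^2$ be its components, and let $c_\tau\in\pi^n(\G_\tau)$ be their product in stable cohomotopy. This product is the composite $\G_\tau\to M\to M/M_0=S^n$. The formula on $S^{n-1}\times D^k$ is the Hopf construction on $\tau$, so $c_\tau$ is the pinch map to the top cell followed by $\pm J(\tau)$.

The map $\G_\tau\to M$ is an isomorphism on $H^2$ and $H^4$. The elements of $H^2(M)$ with square zero are the multiples of the standard generators. So, after permuting the factors and composing with reflections, $x_i^\tau\circ g$ and $x_i^\omega$ represent the same class in $H^2(\G_\omega)$. By the fibration $S^2\to BS^1\to BS^3$, they differ by the action of a map $y_i\colon\G_\omega\to S^3$. Under the stable splitting of $S^3\times S^2$, the action $S^3\times S^2\to S^2$ has as components the identity, $\eta$ and some $\alpha\in\pi^s_3$. Therefore, in stable cohomotopy,
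\[
g^*x_i^\tau=x_i^\omega(1+\alpha y_i)+\eta y_i.
\]
Also $c_\omega y_i=0$, since $c_\omega$ is supported in the top cell and $y_i$ vanishes there. Multiplying over $i$ gives $g^*c_\tau=\pm c_\omega+\eta y$ for some $y\in\pi^{n+1}(\G_\omega)$.

The attaching map of the top cell of $\G_\omega$ factors through the half-smash of $f$ with the identity of $S^{k-1}$ \cite[Lemma 3.2]{CT}. It is stably trivial, because $f$ is. So there is a stable map $S^{n+k-1}\to\G_\omega$ of degree one. Pulling the last equation back along it gives $J(\tau)\equiv\pm J(\omega)$ modulo $D$, as required.
\end{proof}

\begin{thebibliography}{GGR}

\bibitem[Ada]{Ada} J. F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem[BK]{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[BC]{BC} J. Bowden and D. Crowley, \emph{Contact open books with flexible pages}, arXiv:2106.06253.

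\bibitem[Brd]{Browder} W. Browder, \emph{Surgery on simply-connected manifolds}, Springer, 1972.

\bibitem[Brn]{Brown} E. H. Brown, Jr., \emph{Generalizations of the Kervaire invariant}, Ann. of Math. \textbf{95} (1972), 368--383.

\bibitem[CFW]{CFW} D. Calegari, M. Freedman and K. Walker, \emph{Positivity of the universal pairing in 3 dimensions}, J. Amer. Math. Soc. \textbf{23} (2010), 107--188.

\bibitem[Cer]{Cerf} J. Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.

\bibitem[Ch1]{Ch1} S. Chenery, \emph{On Fico's Lemmata and the homotopy type of certain gyrations}, arXiv:2506.18893.

\bibitem[Ch2]{Ch2} S. Chenery, \emph{Gyration stability for products}, arXiv:2604.24301.

\bibitem[CT]{CT} S. Chenery and S. Theriault, \emph{Gyration stability for projective planes}, arXiv:2412.13931.

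\bibitem[Dua]{Duan} H. Duan, \emph{Circle actions and suspension operations on smooth manifolds}, arXiv:2202.06225.

\bibitem[GGR]{GGR} F. Galaz-Garc\'ia and P. Reiser, \emph{Free torus actions and twisted suspensions}, Forum Math. Sigma \textbf{13} (2025).

\bibitem[GhL]{GhL} P. Ghiggini and P. Lisca, \emph{Open book decompositions versus prime factorizations of closed, oriented 3-manifolds}, arXiv:1407.2148.

\bibitem[GL]{GL} S. Gitler and S. L\'opez de Medrano, \emph{Intersections of quadrics, moment-angle manifolds and connected sums}, Geom. Topol. \textbf{17} (2013), 1497--1534.

\bibitem[GA]{GA} F. Gonz\'alez Acu\~na, \emph{Open books}, lecture notes, University of Iowa, 1975.

\bibitem[HT]{HT} R. Huang and S. Theriault, \emph{Stabilization of Poincar\'e duality complexes and homotopy gyrations}, arXiv:2504.09786.

\bibitem[KM]{KM} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres. I}, Ann. of Math. \textbf{77} (1963), 504--537.

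\bibitem[KS]{KS} R. Kirby and L. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, Princeton University Press, 1977.

\bibitem[Kl1]{Kle1} J. R. Klein, \emph{Poincar\'e duality embeddings and fiberwise homotopy theory}, Topology \textbf{38} (1999), 597--620.

\bibitem[Kl2]{Kle2} J. R. Klein, \emph{The dualizing spectrum of a topological group}, Math. Ann. \textbf{319} (2001), 421--456.

\bibitem[Kre]{Kre} M. Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149} (1999), 707--754.

\bibitem[KT]{KT} M. Kreck and P. Teichner, \emph{Positivity of topological field theories in dimension at least 5}, J. Topol. \textbf{1} (2008), 663--670.

\bibitem[KrM]{KrM} P. Kronheimer and T. Mrowka, \emph{The Dehn twist on a sum of two K3 surfaces}, arXiv:2001.08771.

\bibitem[Lov]{Lov} L. Lov\'asz, \emph{Operations with structures}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 321--328.

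\bibitem[Plo]{Plo} S. Plotnick, \emph{Equivariant intersection forms, knots in $S^4$, and rotations in 2-spheres}, Trans. Amer. Math. Soc. \textbf{296} (1986), 543--575.

\bibitem[Qul]{Quillen} D. Quillen, \emph{The Adams conjecture}, Topology \textbf{10} (1971), 67--80.

\bibitem[Qun]{Qui} F. Quinn, \emph{Lectures on axiomatic topological quantum field theory}, Geometry and quantum field theory (Park City, UT, 1991), Amer. Math. Soc., 1995, 323--453.

\bibitem[RSP]{RSP} D. Reutter and C. Schommer-Pries, \emph{Semisimple field theories detect stable diffeomorphism}, arXiv:2206.10031.

\bibitem[Sma]{Sma} S. Smale, \emph{On the structure of 5-manifolds}, Ann. of Math. \textbf{75} (1962), 38--46.

\bibitem[Sul]{Sul} D. Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. \textbf{100} (1974), 1--79.

\bibitem[Tod]{Toda} H. Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies 49, Princeton University Press, 1962.

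\end{thebibliography}

\end{document}
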